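\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbf E}
\newcommand{\HH}{\mathcal H}
\newcommand{\zz}{\mathbf z}
\newcommand{\Xd}{X_{\mathrm d}}
\newcommand{\dt}{\partial_t}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[MHD with a modulated guide field]{Global regularity for the magnetohydrodynamic equations with a modulated guide field}
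\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible MHD equations on $\T^2$ and $\T^3$ in a spatially uniform guide field, given by the time derivative of a continuous path. This perturbation is linear and conserves energy. Space-independent transport noise has no effect on the regularity of the Euler and Navier--Stokes equations, but we show that its magnetic analogue regularizes MHD. If the path is sufficiently irregular, smooth data of any size give global smooth solutions, for all values of the viscosity and the resistivity, and ideal MHD is unconditionally globally well-posed in $L^2$. In two dimensions, with viscosity alone or resistivity alone, a single Brownian motion of arbitrarily small amplitude gives global regularity, and a Diophantine condition on its direction gives polynomial decay. We also construct Leray--Hopf solutions without resistivity.
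\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the incompressible magnetohydrodynamic (MHD) equations on $\T^d=(\R/2\pi\Z)^d$, $d\in\{2,3\}$, in a uniform guide field that varies in time:
\begin{equation}\label{mhd}
\begin{cases}
\dt u+u\cdot\nabla u+\nabla p=\nu\Delta u+(b+\dt w)\cdot\nabla b,\\
\dt b+u\cdot\nabla b=\mu\Delta b+(b+\dt w)\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}b=0,\qquad (u,b)|_{t=0}=X_0.
\end{cases}
\end{equation}
Here $\nu\ge0$ is the viscosity, $\mu\ge 0$ is the resistivity, $u$ and $b$ have mean zero, and the \emph{modulation} $w\colon\R_+\to\R^d$ is continuous with $w(0)=0$. The choice $w(t)=tn$ gives the usual MHD system around the constant field $n$. In general, the total field $b+\dt w$ solves the induction equation with a spatially constant source. For Brownian $w$, the terms containing $\dt w$ form a linear Stratonovich noise. They do not enter the energy balance.

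Our aim is to decide whether a noise with no spatial structure can prevent the singularities and the non-uniqueness produced by the nonlinearity of a fluid equation. We show that for \eqref{mhd} it can.

\subsection{Background: the unmodulated system and regularization by noise}

Suppose first that $w(t)=tn$. For $\nu,\mu>0$, Leray--Hopf solutions exist, and smooth solutions are global when $d=2$ \cite{ST}. If one coefficient vanishes, large data regularity for $d=2$ is a well-known problem which, as far as we know, is still open. For $\mu=0$ the same is true of the existence of Leray--Hopf solutions; see \cite{FMRR} for the local theory. Large data results use some dissipation in both equations \cite{CW}, or a diffusion stronger than the Laplacian \cite{CWY}. Small perturbations of a constant field are treated in \cite{BSS,LXZ} on the whole space. On $\T^3$, Chen, Zhang and Zhou \cite{CZZ} treat small perturbations of a Diophantine field, with viscosity or resistivity alone. The ideal system $\nu=\mu=0$ has non-conservative weak solutions \cite{BBV}. For $w=0$ it contains the Euler equations, for which blow-up from smooth data on $\T^3$ is obtained in the preprint \cite{ABC}.

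Flandoli, Gubinelli and Priola \cite{FGP} proved that a space-independent transport noise restores uniqueness for linear transport equations, and raised the problem of finding a nonlinear counterpart in fluid dynamics. They also observed that a translation removes this noise from the Euler equations \cite[Section 6.2]{FGP}; see \cite{LT} for a recent discussion. In the nonlinear result of \cite{GM}, the noise compensates for a prescribed rough coefficient. Work on fluids has therefore used other noises. Strong noise with fine spatial structure prevents or delays blow-up with high probability; see \cite{FL,Ag,JR}, and \cite{Luo} for MHD with $\nu,\mu>0$. Superlinear noise prevents blow-up almost surely \cite{BMX}, but alters the energy balance.

Our approach comes from modulated dispersive equations \cite{ChG,CGLLO}, and rests on the following notion of Catellier and Gubinelli \cite{CaG}. For a path $w$ in $\R^\ell$ and an interval $I$, set
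\[
\Phi_I(\xi)=\int_I e^{i\xi\cdot w(t)}\,dt,\qquad \xi\in\R^\ell.
\]

\begin{definition}\label{DEF:irr}
Let $\rho>0$ and $0<\g<1$. A continuous path $w$ is \emph{$(\rho,\g)$-irregular} if for each $T$ there is $C_T$ such that $|\Phi_I(\xi)|\le C_T|I|^\g(1+|\xi|)^{-\rho}$ for all $\xi$ and all intervals $I\subset[0,T]$.
\end{definition}

Almost every path of a fractional Brownian motion of Hurst index $H$ has this property for any $\rho<\frac1{2H}$, with some $\g>\frac12$ \cite{CaG}. So does a prevalent $H$-H\"older path \cite{GG}. Multiplying $w$ by a nonzero constant, however small, preserves the property.

Arthur, Greco and Tsugawa \cite{AGT} studied two coupled KdV equations with different dispersion relations and a common modulation. In their argument, irregularity converts a lower bound on the resonance function of the coupling into a gain of derivatives, and a Diophantine condition controls the small divisors. We apply this idea to the two families of Alfv\'en waves in \eqref{mhd}.

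\subsection{Main results: global well-posedness for irregular guide fields}

Write $X=(u,b)$, and let $z^\pm=u\pm b$ be the Els\"asser variables. The guide field translates $z^+$ and $z^-$ in opposite directions. With $U(y)f=f(\cdot+y)$, the interaction representation $\zz^\pm=U(\mp w)z^\pm$ satisfies
\begin{equation}\label{int}
\dt\zz^\pm=U(\mp w)\big(\nu\Delta u\pm\mu\Delta b\big)-\PP(v^\pm\cdot\nabla\zz^\pm),
\qquad v^\pm=U(\mp2w)\zz^\mp,
\end{equation}
where $\PP$ is the Leray projector. Let $\HH^s$ be the space of pairs of real, divergence-free, mean-zero fields in $H^s$.

\begin{definition}
A \emph{solution} of \eqref{mhd} on $[0,T]$ is a bounded, weakly continuous map $X\colon[0,T]\to\HH^0$ with $X(0)=X_0$ for which the time-integrated form of \eqref{int} holds in $H^{-3}$. The nonlinearity is read in divergence form.
\end{definition}

Neither Els\"asser field interacts with itself. If $\zz^\mp$ at frequency $k_1$ advects $\zz^\pm$ at frequency $k_2$, the resonance function is
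\begin{equation}\label{res}
\Xi=\mp k_1\pm k_2\mp(k_1+k_2)=\mp2k_1,
\end{equation}
and it never vanishes. This leads to our first result.

\begin{theorem}\label{THM:1}
Let $d\in\{2,3\}$, $\nu,\mu\ge0$, $\rho\ge10$ and $\frac12<\g<1$. Let $w\colon\R_+\to\R^d$ be $(\rho,\g)$-irregular.

\smallskip\noindent
\textup{(i) (global regularity).} For each integer $m\ge3$ and each $X_0\in\HH^m$, \eqref{mhd} has a unique solution in $L^\infty_{\rm loc}(\R_+;\HH^m)$.

\smallskip\noindent
\textup{(ii) (unconditional well-posedness).} Let $\nu=\mu=0$. For each $X_0\in\HH^0$ and $T>0$, \eqref{mhd} has exactly one solution on $[0,T]$. It conserves the energy $\|u\|_{L^2}^2+\|b\|_{L^2}^2$ and the cross helicity $\int u\cdot b$. The map $X_0\mapsto X$ is continuous from $\HH^0$ to $C([0,T];\HH^0)$.
\end{theorem}

Much less irregularity is needed when one of the two equations is dissipative. The relevant condition is the following.

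\begin{definition}\label{DEF:osc}
Let $\theta>0$. A continuous path is \emph{$\theta$-oscillating} if for each $T$ there is $c\in(0,1]$ such that
\[
|\Phi_I(\xi)|\le\big(1-c|\xi|^2|I|^{2\theta}\big)|I|
\quad\text{whenever } I\subset[0,T],\ |I|\le c,\ |\xi||I|^\theta\le c.
\]
It is \emph{uniformly} $\theta$-oscillating if $c$ does not depend on $T$.
\end{definition}

By Lemma \ref{LEM:osc}, fractional Brownian paths are almost surely $\theta$-oscillating for every $\theta>H$. By the same lemma, for $\beta_0\in\R$ and $\kappa\ne0$, the explicit function
\begin{equation}\label{weier}
\beta(t)=\beta_0t+\kappa\sum_{j\ge0}2^{-j/2}\sin(2^jt)
\end{equation}
is uniformly $\frac12$-oscillating.

We next fix the direction of the guide field and modulate only its strength. The resonance function is then $\mp2n\cdot k_1$, which can vanish or be arbitrarily small.

\begin{theorem}\label{THM:2}
Let $d=2$ and let exactly one of $\nu,\mu$ be positive. Let $w=\beta n$, where $n$ is a unit vector and either
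\begin{itemize}
\item[(a)] $\beta\colon\R_+\to\R$ is $\frac12$-oscillating, or
\item[(b)] $\beta(t)=\beta_0t+\kappa B(t)$, with $B$ a real Brownian motion, $\beta_0\in\R$ and $\kappa\neq0$.
\end{itemize}
Let $X_0\in\HH^m$ for an integer $m\ge3$. The following statements hold, almost surely in case \textup{(b)}.

\smallskip\noindent
\textup{(i) (global regularity).} The system \eqref{mhd} has a unique solution in $L^\infty_{\rm loc}(\R_+;\HH^m)$. In case \textup{(b)} it is adapted.

\smallskip\noindent
\textup{(ii) (relaxation).} In case \textup{(a)}, assume that $\beta$ is uniformly $\frac12$-oscillating. Set $m_*=m$ if $\mu=0$, and $m_*=1$ if $\nu=0$. Then $\sup_{t\ge0}\|X(t)\|_{H^{m_*}}<\infty$. If $n$ has irrational slope, then $\|X(t)\|_{L^2}\to0$ as $t\to\infty$. If
\begin{equation}\label{dioph}
|n\cdot k|\ge c_0|k|^{-\sigma}\quad\text{for all }k\in\Z^2\setminus\{0\}
\end{equation}
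with some $c_0,\sigma>0$, then $\|X(t)\|_{L^2}=O(t^{-a})$ for every $a<\frac{m_*}{2\sigma}$.
\end{theorem}

\begin{remark}
Almost every $n$ satisfies \eqref{dioph} for all $\sigma>1$. For such $n$ and $\mu=0$, smooth solutions of any size therefore decay faster than every power of $t$. Irrationality is necessary for decay. Indeed, if $n\cdot k=0$ for some $k\in\Z^2\setminus\{0\}$, we get a steady state by taking the undamped field equal to $n\sin(k\cdot x)$ and the other one equal to zero.
\end{remark}

Our last result provides Leray--Hopf solutions with a single dissipation.

\begin{theorem}\label{THM:3}
Let $d\in\{2,3\}$, $\nu+\mu>0$ and $\frac12\le\theta<\frac4{d+4}$. Let $w\colon\R_+\to\R^d$ be $\theta$-oscillating; for example, $w$ may be almost any Brownian path. For each $X_0\in\HH^0$, \eqref{mhd} has a global solution with
\[
\|X(t)\|_{L^2}^2+2\int_0^t\big(\nu\|\nabla u\|_{L^2}^2+\mu\|\nabla b\|_{L^2}^2\big)\le\|X_0\|_{L^2}^2,\qquad t\ge0.
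\]
It belongs to $L^2_{\rm loc}(\R_+;\HH^s)$ for all $s<s_0:=2-\frac{d+4}2\theta$.
\end{theorem}

\begin{remark}
Since \eqref{res} involves only the advecting frequency, the system stays quasilinear, and the contraction argument of \cite{CGLLO,AGT} is not available. In the ideal case we use irregularity to show that the time primitive of $v^\pm$ is smooth in space, and then work in Lagrangian coordinates. A shift inserted into an interaction kernel has a similar effect on particle systems \cite{HM}.

With partial dissipation, the part of the diffusion in \eqref{int} that couples $\zz^+$ to $\zz^-$ carries the phase \eqref{res} as well. Its oscillation transfers dissipation to the undamped field (Lemma \ref{LEM:obs}). Definition \ref{DEF:osc} and that lemma are related to H\"older roughness and the pathwise Norris lemma of \cite{HP}. In case (b) we use a modified energy, in the spirit of hypocoercivity \cite{Vi}.
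\end{remark}

\begin{remark}
Our hypotheses exclude $w(t)=tn$, so the unmodulated problems recalled above are not settled here. The value $10$ in Theorem \ref{THM:1} has not been optimized. We do not know whether a Brownian modulation gives global regularity when $d=3$, or when $\nu=\mu=0$.
\end{remark}

\section{Preliminaries}

We write $A\les B$ if $A\le CB$. Constants may depend on $\nu$, $\mu$, the modulation and the Sobolev indices. They never depend on the truncation parameter $K$ below.

\subsection{Function spaces and the truncated system}

The torus carries the normalized measure, and $\|\cdot\|$ is the $L^2$ norm. We set $\|f\|_{H^s}^2=\sum_{k\ne0}|k|^{2s}|\widehat f(k)|^2$ and let $P_K$ be the projector onto $\{|k|\le K\}$. For a function on an interval $J$ with values in a Banach space $V$, the $\g$-H\"older seminorm is denoted by $[\,\cdot\,]_{J,V}$.

The nonlinearity and the dissipated part of $X$ are
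\[
F=F(X)=\big(\PP(b\cdot\nabla b-u\cdot\nabla u),\ b\cdot\nabla u-u\cdot\nabla b\big),
\qquad \Xd=(\sqrt\nu\,u,\sqrt\mu\,b).
\]
The divergence form of $F$ gives
\begin{equation}\label{Fk}
|\widehat F(k)|\les|k|\,\|X\|^2.
\end{equation}
Let $X^K$ be the solution of the ordinary differential equation obtained by applying $P_K$ to the data and to the nonlinearity in \eqref{int}. Since $\|\zz^+\|_{H^m}^2+\|\zz^-\|_{H^m}^2=2\|X\|_{H^m}^2$, the function $X=X^K$ satisfies
\begin{equation}\label{energy}
\frac d{dt}\|X\|_{H^m}^2+2\|\Xd\|_{H^{m+1}}^2=2\jb{F,X}_{H^m}.
\end{equation}
The right-hand side vanishes for $m=0$. Hence $X^K$ is global and its $L^2$ norm is nonincreasing.

\subsection{Sewing lemma and Young integrals}

We use the sewing lemma \cite{Gu} in the following form; see also \cite{CaG}.

\begin{lemma}\label{LEM:sew}
Let $\frac12<\g<1$, and let $A_t\colon V\to V'$, $t\in J$, be maps between Banach spaces. Suppose that $A_t-A_r$ is Lipschitz with constant at most $L|t-r|^\g$, and let $y\in C^\g(J;V)$. Then the sums $\sum_i(A_{t_{i+1}}-A_{t_i})(y(t_i))$ over partitions of $[r,t]$ converge as the mesh tends to zero, and their limit $\mathcal I_{t,r}$ satisfies
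\[
\|\mathcal I_{t,r}-(A_t-A_r)(y(r))\|_{V'}\le C_\g L\,[y]_{J,V}\,|t-r|^{2\g}.
\]
\end{lemma}

In our applications $A$ is the time primitive of some $a$, and $\mathcal I_{t,r}$ coincides with the ordinary integral $\int_r^ta(s)(y(s))\,ds$. We record two consequences.

First, let $y\in C^1(J;V)$ solve a linear equation $y'=ay$, where the primitive of $a$ satisfies $[A]_{J,\mathcal L(V)}\le L$. The lemma gives $[y]_{J,V}\le L\sup_J\|y\|_V+C_\g L|J|^\g[y]_{J,V}$. If $L|J|^\g$ is small enough, it follows that for any $t_0\in J$
\begin{equation}\label{yode}
\sup_J\|y\|_V\le2\|y(t_0)\|_V,\qquad [y]_{J,V}\le4L\|y(t_0)\|_V.
\end{equation}

Second, let $w$ be $(\rho,\g)$-irregular and $J\subset[0,T]$. The operator $\int_IU(\pm2w)\,dt$ has symbol $\Phi_I(\pm2k)$, so it maps $H^s$ to $H^{s+\rho}$ with norm $O(|I|^\g)$. Therefore
\begin{equation}\label{avg}
\Big[\int^{\,\cdot}U(\pm2w(t))\,y(t)\,dt\Big]_{J,H^{s+\rho}}
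\les_T\sup_J\|y\|_{H^s}+|J|^\g[y]_{J,H^s}.
\end{equation}

\subsection{Auxiliary estimates}

\begin{lemma}\label{LEM:osc}
\textup{(i)} A $(\rho,\g)$-irregular path is $\theta$-oscillating for all $\theta\ge\frac{1-\g}\rho$.

\noindent\textup{(ii)} The function \eqref{weier} is uniformly $\frac12$-oscillating.
\end{lemma}

\begin{proof}
Let $|I|\le1$ and $\vartheta=\Phi_I/|I|$. Then
\begin{equation}\label{cos}
2(1-|\vartheta(\xi)|)\ge1-|\vartheta(\xi)|^2
=\frac1{|I|^2}\iint_{I\times I}\big(1-\cos(\xi\cdot(w(t)-w(r)))\big)\,dr\,dt.
\end{equation}

(i) We have $|\vartheta(\xi)|\le C_T(|\xi||I|^\theta)^{-\rho}$. Thus there is $L\ge1$ such that $|\vartheta(\xi)|\le\frac12$ when $|\xi||I|^\theta\ge L$. If $0<|\xi||I|^\theta\le1$, let $j=\lceil L/(|\xi||I|^\theta)\rceil$. By \eqref{cos} and the inequality $1-\cos jx\le j^2(1-\cos x)$,
\[
1-|\vartheta(\xi)|^2\ge j^{-2}\big(1-|\vartheta(j\xi)|^2\big)\ge\tfrac3{16}L^{-2}|\xi|^2|I|^{2\theta}.
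\]

(ii) We adapt a classical proof that Weierstrass functions are nowhere differentiable. On $\R$ we have $|\beta(t)-\beta(r)|\les|t-r|^{1/2}+|t-r|$. Take a Schwartz function $\chi$ such that $\int\chi(s)e^{i\eta s}ds$ is supported in $\frac12<\eta<2$ and equals $1$ at $\eta=1$. Let $t_0$ be the midpoint of $I$ and $\bar\beta$ the mean of $\beta$ on $I$. Given $L\ge2$, choose $j$ with $L\le2^j|I|<2L$. Then
\[
\Big|\int\big(\beta(t_0+2^{-j}s)-\bar\beta\big)\chi(s)\,ds\Big|=\tfrac12|\kappa|2^{-j/2}.
\]
For $|s|\ge L/2$ the integrand is $O(2^{-j/2}|s\chi(s)|)$. Fix $L$ so large that this region contributes at most half of the right-hand side. The remaining values of $s$ correspond to times in $I$, so $|I|^{-1}\int_I|\beta-\bar\beta|\gtrsim|I|^{1/2}$. Hence the variance of $\beta$ on $I$ is $\gtrsim|I|$. When $|\xi||I|^{1/2}$ is small, we conclude from \eqref{cos} and the bound $1-\cos x\ge x^2/4$ for $|x|\le1$.
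\end{proof}

The next lemma controls both fields by the dissipated one.

\begin{lemma}\label{LEM:obs}
Let $\nu+\mu>0$. Suppose that $w$ is $\theta$-oscillating, and set $\xi_k=2k$. Alternatively, suppose that $w=\beta n$ with $\beta$ a $\theta$-oscillating function and $|n|=1$, and set $\xi_k=2n\cdot k$. Let $c$ be the constant of Definition \ref{DEF:osc} on $[0,T]$, let $t\le T$ and let $X=X^K$. If $k\ne0$, $0<\tau\le\min(c,|k|^{-2})$ and $|\xi_k|\tau^\theta\le c$, then
\begin{equation}\label{obs}
|\xi_k|\tau^\theta\|\widehat X(k)\|_{L^2(0,t)}
\les\|\widehat{\Xd}(k)\|_{L^2(0,t)}+\tau\|\widehat F(k)\|_{L^2(0,t)}+\tau^{\frac12}|\widehat X(0,k)|.
\end{equation}
If $\theta=\frac12$ and $0<\eps\le\frac c2$, then for $m\ge0$
\begin{equation}\label{obs2}
\int_0^t\sum_k|\xi_k|^2|k|^{2m}|\widehat X(k)|^2
\les\|X(0)\|_{H^m}^2+\int_0^t\Big(\eps^{-2}\|\Xd\|_{H^{m+1}}^2+\eps^2\|F\|_{H^{m-1}}^2\Big).
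\end{equation}
The implicit constants depend only on $c$, $\nu$ and $\mu$.
\end{lemma}

\begin{proof}
Let $Z=(Z_1,Z_2)=(\widehat{\zz^+}(k),\pm\widehat{\zz^-}(k))$, with the plus sign if $\nu>0$ and the minus sign otherwise. Set $y=e^{2ik\cdot w}Z_1+Z_2$. Then $|y|$ equals $2|\widehat u(k)|$ or $2|\widehat b(k)|$, respectively. Together with \eqref{int}, this gives
\[
|Z|=\sqrt2\,|\widehat X(k)|,\qquad |y|\les|\widehat{\Xd}(k)|,\qquad
|Z'|\les|k|^2|\widehat{\Xd}(k)|+|\widehat F(k)|.
\]
Let $I=[r,r+\tau]\subset[0,t]$. Expanding the square, we find
\[
\int_I\big|e^{2ik\cdot w(s)}Z_1(r)+Z_2(r)\big|^2ds
\ge\Big(\tau-\Big|\int_Ie^{2ik\cdot w(s)}ds\Big|\Big)|Z(r)|^2
\ge c|\xi_k|^2\tau^{2\theta+1}|Z(r)|^2.
\]
Since $\|Z-Z(r)\|_{L^2(I)}\le\tau\|Z'\|_{L^2(I)}$ and $|\xi_k|\tau^\theta\le1$, we deduce
\[
|\xi_k|\tau^\theta\|Z\|_{L^2(I)}\les\|y\|_{L^2(I)}+\tau\|Z'\|_{L^2(I)}.
\]
If $t\ge\tau$, cover $[0,t]$ by such intervals, with almost every point covered at most twice, and sum the squares. If $t<\tau$, use instead $\|Z\|_{L^2(0,t)}\le\tau^{1/2}|Z(0)|+\tau\|Z'\|_{L^2(0,t)}$. As $\tau|k|^2\le1$, this proves \eqref{obs}.

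For \eqref{obs2}, take $\tau=\eps^2|k|^{-2}$, multiply \eqref{obs} by $\tau^{-1/2}|k|^m$, square, and sum over $k$.
\end{proof}

\section{Local well-posedness and weak solutions}

\subsection{Convergence of the truncated system}

The classical energy method applies for every continuous modulation.

\begin{lemma}\label{LEM:loc}
Let $X_0\in\HH^m$ for an integer $m\ge3$, and suppose that
\begin{equation}\label{liminf}
\liminf_{K\to\infty}\sup_{[0,T]}\|X^K\|_{H^m}<\infty.
\end{equation}
Then $X^K$ converges in $C([0,T];\HH^0)$ to a solution $X\in L^\infty(0,T;\HH^m)$, which is the only solution in $L^\infty(0,T;\HH^3)$. Moreover, \eqref{liminf} holds for some $T>0$ depending only on an upper bound for $\|X_0\|_{H^3}$.
\end{lemma}

\begin{proof}
By \eqref{int} and \eqref{Fk}, each Fourier coefficient of the interaction representation of $X^K$ is Lipschitz in time, uniformly in $K$. By \eqref{liminf}, a subsequence therefore converges in $C([0,T];\HH^0)$ to a solution in $L^\infty(0,T;\HH^m)$.

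Now let $X$ be any solution in $L^\infty(0,T;\HH^3)$, and set $Y=X^K-P_KX$. Then
\[
\|F(X)-F(P_KX)\|\les K^{-2}\|X\|_{H^3}^2,\qquad
|\jb{F(X^K)-F(P_KX),Y}|\les\|X\|_{H^3}\|Y\|^2.
\]
As in \eqref{energy}, the modulation drops out of $\frac d{dt}\|Y\|^2$. Gronwall's lemma gives $Y\to0$ in $C([0,T];\HH^0)$. This proves uniqueness and the convergence of the whole sequence.

The last claim follows from \eqref{energy} and the commutator estimate $|\jb{F,X}_{H^m}|\les\|\nabla X\|_{L^\infty}\|X\|_{H^m}^2$ \cite[Chapter 3]{MB}, used first with $m=3$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:3}}

Fix $T$ and write $X=X^K$. In \eqref{obs}, take $\tau=\eps|k|^{-(d+4)/2}$ with a small fixed $\eps$. This is allowed because $\theta(d+4)\ge2$. Multiplying by $|k|$ and using \eqref{Fk}, we obtain
\[
|k|^{s_0}\|\widehat X(k)\|_{L^2(0,T)}
\les_T|k|\,\|\widehat{\Xd}(k)\|_{L^2(0,T)}+|k|^{-\frac d2}\|X_0\|^2+|\widehat{X_0}(k)|.
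\]
By \eqref{energy} with $m=0$, it follows that $X^K$ is bounded in $L^2(0,T;\HH^s)$ for each $s<s_0$.

As in Lemma \ref{LEM:loc}, along a subsequence every Fourier coefficient converges locally uniformly on $\R_+$. Since $s_0>0$, the convergence is strong in $L^2_{\rm loc}(\R_+;\HH^0)$. We may thus pass to the limit in \eqref{int}. The energy inequality and the $L^2_{\rm loc}(\R_+;\HH^s)$ bound follow from Fatou's lemma. \qed

\section{Global well-posedness for irregular modulations}

In this section $w$ is as in Theorem \ref{THM:1}. We fix $T>0$ and allow constants to depend on it. After decreasing $\g$, we may assume that $\frac12<\g\le\frac23$.

\subsection{Proof of Theorem \ref{THM:1} (i) with dissipation}

Let $\nu+\mu>0$ and $X=X^K$. Here constants may also depend on $X_0$. By Lemma \ref{LEM:osc}, $w$ is both $\frac15$-oscillating and $\frac12$-oscillating. Apply \eqref{obs} with $\theta=\frac15$ and $\tau=(c/(2|k|))^5$, and multiply by $|k|^2$. By \eqref{Fk} and $\sum_{k\ne0}|k|^{-4}<\infty$,
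\begin{equation}\label{H2}
\int_0^T\|X\|_{H^2}^2\le C+C\int_0^T\|\Xd\|_{H^2}^2.
\end{equation}

Next, with summation over repeated indices,
\[
\jb{F,X}_{H^1}=-\frac12\sum_\pm\int\pa_lv_i^\pm\,\pa_i\zz^\pm\cdot\pa_l\zz^\pm.
\]
On the Fourier side this is a sum over $k_1+k_2+k_3=0$. Each term is $e^{\mp2ik_1\cdot w}$ times a trilinear expression in $\widehat{\zz^\mp}(k_1)$, $\widehat{\zz^\pm}(k_2)$, $\widehat{\zz^\pm}(k_3)$, with coefficients $O(|k_1||k_2||k_3|)$. For dyadic $N\ge1$, consider the terms with $N\le\max_j|k_j|<2N$.

\smallskip\noindent
$\bullet$ \textbf{Case 1:} $|k_1|\le\frac12N^{3/4}$. Then $|k_2|,|k_3|\ge N/2$. Since $d\le3$, the Cauchy--Schwarz inequality gives $\sum_{k_1}|k_1||\widehat{\zz^\mp}(k_1)|\les N^{15/8}$. After summation over $N$, these terms are bounded at each time by
\[
C\|X\|_{H^{31/16}}^2\le\eta\|X\|_{H^2}^2+C_\eta,\qquad\eta>0.
\]

\noindent
$\bullet$ \textbf{Case 2:} $|k_1|>\frac12N^{3/4}$. We integrate by parts in time. The primitive $\Phi_{[0,t]}(\mp2k_1)$ of the phase factor is $O(N^{-3\rho/4})$. The trilinear form, with absolute values inside the sum, has norm $O(N^{9/2})$ on $L^2$. By \eqref{int} and \eqref{Fk}, $\|\dt P_{2N}\zz^\pm\|\les N^{5/2}$. The integral of these terms over $[0,T]$ is therefore $O(N^{7-3\rho/4})$, which is summable over $N$ since $\rho\ge10$.

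\smallskip
Now \eqref{energy} with $m=1$ gives $\int_0^T\|\Xd\|_{H^2}^2\le C_\eta+\eta\int_0^T\|X\|_{H^2}^2$. Taking $\eta$ small and using \eqref{H2}, we get $\int_0^T\|X\|_{H^2}^2\le C$.

Finally, combine \eqref{energy}, the bound $|\jb{F,X}_{H^m}|\le\eta\|X\|_{H^{m+1}}^2+C_\eta\|F\|_{H^{m-1}}^2$, and \eqref{obs2} with $\eps=c/2$. For small $\eta$ this yields
\[
\|X(t)\|_{H^m}^2\les\|X_0\|_{H^m}^2+\int_0^t\|F\|_{H^{m-1}}^2.
\]
Since $\|F\|_{H^{m-1}}\les\|X\|_{L^\infty}\|X\|_{H^m}\les\|X\|_{H^2}\|X\|_{H^m}$, Gronwall's lemma gives \eqref{liminf}. Lemma \ref{LEM:loc} concludes the proof. \qed

\subsection{Linear estimates}

For $\nu=\mu=0$, each equation in \eqref{int} has the form
\begin{equation}\label{lin}
\dt\phi+\PP(v\cdot\nabla\phi)=0.
\end{equation}
In the rest of this section, the coefficient $v$ and all data and solutions of \eqref{lin} are divergence-free with mean zero.

\begin{proposition}\label{PROP:lin}
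Let $T'\le T$, and let $v\colon[0,T']\to L^2$ be bounded and weakly continuous. Suppose that its time primitive $V$ satisfies $[V]_{[0,T'],H^8}\le R$. Let $m\in\{3,4\}$, $t_0\in[0,T']$ and $\psi\in H^m$. Then \eqref{lin} has a solution on $[0,T']$ with $\phi(t_0)=\psi$ and
\begin{equation}\label{linest}
\sup_{[0,T']}\|\phi\|_{H^m}+[\phi]_{[0,T'],H^{m-1}}\le C(R,T)\|\psi\|_{H^m}.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove \eqref{linest} with $v,\psi$ replaced by $P_Kv,P_K\psi$, for which a spatially smooth solution exists. The general case then follows by compactness. By iteration, we may also work on an interval $J\ni t_0$ whose length depends only on $R$. Constants in this proof depend on $R$. Note that $H^8\subset C^6$.

Let $\varphi_t$ be the volume-preserving flow of $v$ with $\varphi_{t_0}=\mathrm{Id}$, lifted to $\R^d$. By Lemma \ref{LEM:sew},
\[
[\varphi(x)]_{J,\R^d}\le CR+CR|J|^\g[\varphi(x)]_{J,\R^d}.
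\]
Hence $[\varphi(x)]_{J,\R^d}\les1$, uniformly in $x$, if $J$ is short. A second use of the lemma gives
\begin{equation}\label{comp}
\Big[\int^{\,\cdot}(\pa^\alpha v)(t,\varphi_t)\,dt\Big]_{J,L^\infty}\les1,\qquad|\alpha|\le5.
\end{equation}
Since $\dt D\varphi=(Dv\circ\varphi)D\varphi$, \eqref{yode} implies $[D\varphi]_{J,L^\infty}\les1$. After shortening $J$, we have $|D\varphi-\mathrm{Id}|\le\frac12$.

Let $\QQ=\mathrm{Id}-\PP$ be the orthogonal projector onto the space $\mathcal G\subset L^2$ of gradients. As in \cite{EM}, we conjugate it by the flow and set $\QQ_th=(\QQ(h\circ\varphi_t^{-1}))\circ\varphi_t$. This is the orthogonal projector onto $M_t\mathcal G$, where $M_t=(D\varphi_t)^{-\top}$. As $M_tM_r^{-1}$ maps the range of $\QQ_r$ onto that of $\QQ_t$,
\[
\|(\mathrm{Id}-\QQ_t)\QQ_r\|_{\mathcal L(L^2)}\le\|\mathrm{Id}-M_tM_r^{-1}\|_{L^\infty}\les|t-r|^\g.
\]
The identity $\QQ_t-\QQ_r=((\mathrm{Id}-\QQ_r)\QQ_t)^*-(\mathrm{Id}-\QQ_t)\QQ_r$ then shows that
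\begin{equation}\label{Q}
\|\QQ_t-\QQ_r\|_{\mathcal L(L^2)}\les|t-r|^\g.
\end{equation}

The fields $v\cdot\nabla\phi$ and $\phi\cdot\nabla v$ have the same divergence. Thus \eqref{lin} can be written as $(\dt+v\cdot\nabla)\phi=\QQ(\phi\cdot\nabla v)$. Differentiating, we see that $G=(\pa^\alpha\phi\circ\varphi)_{|\alpha|\le m}$ solves
\[
\dt G=(a_1+\QQ_ta_2)G.
\]
Here $\QQ_t$ acts on each block, and the entries of the matrices $a_1,a_2$ are linear combinations of the functions $\pa^\alpha v\circ\varphi$ with $|\alpha|\le m+1$. By \eqref{comp}, \eqref{Q} and Lemma \ref{LEM:sew}, the primitive of $a_1+\QQ_ta_2$ has $\g$-H\"older seminorm $O(1)$ in $\mathcal L(L^2)$. So \eqref{yode} gives
\[
\sup_J\|G\|+[G]_{J,L^2}\les\|\psi\|_{H^m}.
\]
This bounds the first term in \eqref{linest}.

For the second, convex combinations of $\varphi_t$ and $\varphi_r$ are diffeomorphisms of $\T^d$ with Jacobian at least $2^{-d}$. Hence $\|h\circ\varphi_t-h\circ\varphi_r\|\les|t-r|^\g\|\nabla h\|$. Taking $h=\pa^\alpha\phi(r)$ with $|\alpha|\le m-1$, we get
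\[
\|\pa^\alpha\phi(t)-\pa^\alpha\phi(r)\|\le\|G(t)-G(r)\|+\|h\circ\varphi_t-h\circ\varphi_r\|\les|t-r|^\g\|\psi\|_{H^m}.\qedhere
\]
\end{proof}

The solution $\phi$ is bounded in $H^3$ and Lipschitz in $L^2$. Let $h$ be bounded and weakly continuous in $L^2$, with $\dt h+\PP(v\cdot\nabla h)=\zeta\in L^\infty(0,T';H^{-3})$. Differentiating $\jb{P_Kh,\phi}$ and letting $K\to\infty$, we obtain
\begin{equation}\label{dual}
\jb{h(t),\phi(t)}-\jb{h(r),\phi(r)}=\int_r^t\jb{\zeta,\phi}.
\end{equation}
Take $\zeta=0$. Since $\phi(t)\in H^3$ can be prescribed freely, solutions of \eqref{lin} that are bounded in $L^2$ are unique. The choice $h=\phi$ shows that the propagator $S(t,r)$ of \eqref{lin} is an isometry for the $L^2$ norm, so it extends to $L^2$. Consequently, every solution of \eqref{lin} that is bounded in $L^2$ equals $S(t,0)h(0)$, is continuous in $L^2$, and has constant norm.

\subsection{Proof of Theorem \ref{THM:1} for the ideal system}

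\noindent\textbf{Step 1: conservation laws and regularity.}
Let $X$ be any solution on $[0,T']$, $T'\le T$. Then $\zz^\pm$ is bounded in $L^2$ and Lipschitz in $H^{-3}$, hence $\frac23$-H\"older in $H^{-2}$. By \eqref{avg} and $\rho\ge10$, the fields $v^\pm$ satisfy the hypothesis of Proposition \ref{PROP:lin}, with $R$ controlled by $\sup_t\|X\|$. With $S^\pm$ the corresponding propagators, we obtain
\begin{equation}\label{rep}
\zz^\pm(t)=S^\pm(t,0)z^\pm(0).
\end{equation}
Thus $X$ is continuous in $\HH^0$, and $\|z^+\|$ and $\|z^-\|$ are constant. This is the conservation of energy and cross helicity. In particular, $R$ is controlled by $\|X_0\|$.

If $X_0\in\HH^m$ with $m\ge3$, then \eqref{rep} and \eqref{linest} bound $\|X(t)\|_{H^3}$ independently of $T'$. Lemma \ref{LEM:loc} can therefore be iterated with a fixed time step up to time $T$. This proves (i).

\smallskip\noindent\textbf{Step 2: uniqueness.}
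Let $X,\widetilde X$ be solutions on $[0,T]$, and set $h^\pm=\zz^\pm-\widetilde\zz^\pm$. Then
\[
\dt h^\pm+\PP(v^\pm\cdot\nabla h^\pm)=-\PP(q^\pm\cdot\nabla\widetilde\zz^\pm),\qquad q^\pm=U(\mp2w)h^\mp.
\]
Constants now depend also on an upper bound for $\|X_0\|+\|\widetilde X_0\|$. For $J=[t_0,t_0+\delta]\subset[0,T]$, put
\[
\alpha=\sum_\pm\sup_J\|h^\pm\|_{H^{-3}},\qquad
\lambda=\sum_\pm\Big[\int^{\,\cdot}q^\pm\Big]_{J,H^2}.
\]
By \eqref{avg}, $\lambda$ is finite. For $r<t$ in $J$, let $\phi=S^\pm(\cdot,t)\psi$. By \eqref{dual},
\begin{equation}\label{dual2}
\jb{h^\pm(t),\psi}-\jb{h^\pm(r),\phi(r)}=\int_r^t\jb{q^\pm,\Gamma},
\qquad\Gamma_i=\widetilde\zz^\pm\cdot\pa_i\phi.
\end{equation}
Since $H^2$ is an algebra embedded in $L^\infty$, multiplication maps both $H^{-2}\times H^2$ and $L^2\times L^2$ into $H^{-2}$. Step 1 and \eqref{linest} therefore give $\sup_J\|\Gamma\|_{H^{-2}}+[\Gamma]_{J,H^{-2}}\les\|\psi\|_{H^3}$. By Lemma \ref{LEM:sew}, the right-hand side of \eqref{dual2} is $O(\lambda|t-r|^\g\|\psi\|_{H^3})$.

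Taking $r=t_0$, we get
\[
\alpha\les\sum_\pm\|h^\pm(t_0)\|_{H^{-3}}+\delta^\g\lambda.
\]
Next, \eqref{linest} with $m=4$ gives $\|\phi(r)-\psi\|_{H^3}\les|t-r|^\g\|\psi\|_{H^4}$. Hence \eqref{dual2} also yields $[h^\pm]_{J,H^{-4}}\les\alpha+\lambda$. Inserting this in \eqref{avg} with $s=-4$, we find
\[
\lambda\les\alpha+\delta^\g(\alpha+\lambda).
\]
For a small $\delta$ independent of $t_0$, these inequalities imply $\alpha\les\sum_\pm\|h^\pm(t_0)\|_{H^{-3}}$. By iteration,
\begin{equation}\label{stab}
\sup_{[0,T]}\|X-\widetilde X\|_{H^{-3}}\les\|X_0-\widetilde X_0\|_{H^{-3}}.
\end{equation}

\smallskip\noindent\textbf{Step 3: existence and continuous dependence.}
Let $X_j$ be solutions whose data converge to $X_0$ in $\HH^0$. By \eqref{stab}, they form a Cauchy sequence in $C([0,T];H^{-3})$. In \eqref{rep}, split the data as $P_LX_0+(X_j(0)-P_LX_0)$. This gives
\[
\sup_{[0,T]}\|(\mathrm{Id}-P_K)X_j\|\le CK^{-3}\|P_LX_0\|_{H^3}+\|X_j(0)-P_LX_0\|,
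\]
with $C$ independent of $j,K,L$. Letting $j$, then $K$, then $L$ tend to infinity, we see that $X_j$ is Cauchy in $C([0,T];\HH^0)$. Its limit is a solution with datum $X_0$.

The choice $X_j(0)=P_jX_0$, which is possible by (i), proves existence. General sequences then give continuous dependence. \qed

\section{Global well-posedness for a guide field of fixed direction}

We now work in the setting of Theorem \ref{THM:2}. Derivatives and components are taken in the orthonormal frame $(n,n^\perp)$, so that $\pa_1=n\cdot\nabla$. Let $(f,g)=(u,b)$ if $\nu>0$, and $(f,g)=(b,u)$ if $\mu>0$. Thus $f$ is the damped field, with diffusion coefficient $\nu_*=\nu+\mu$. For $X=X^K$, set
\[
E_m=\|X\|_{H^m},\qquad D_m^2=\|f\|_{H^{m+1}}^2+\|\pa_1g\|_{H^m}^2.
\]
Note that $\|\pa_1X\|_{H^m}\le D_m\le E_{m+1}$. Both sequences are nondecreasing and log-convex in $m$. Hence
\begin{equation}\label{interp}
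D_lE_{l'}\le E_rD_m+E_mD_r\qquad\text{if } r\le l,l'\le m\text{ and }l+l'=m+r.
\end{equation}

\subsection{Bilinear and commutator estimates}

On $\R^2$, the one-dimensional Agmon inequality in each variable gives the anisotropic estimate $\|\phi\psi\|^2\les\|\phi\|\|\pa_2\phi\|\|\psi\|\|\pa_1\psi\|$ used in \cite{CW}. Apply it to periodic functions multiplied by a fixed cutoff that equals one on a period cell. If $\phi$ has mean zero, Poincar\'e's inequality yields, on $\T^2$,
\begin{equation}\label{aniso}
\begin{split}
\|\phi\psi\|&\les\big(\|\phi\|\|\nabla\phi\|\|\psi\|\|\pa_1\psi\|\big)^{\frac12}+\|\nabla\phi\|\|\psi\|\\
&\les\|\nabla\phi\|\|\psi\|+\|\phi\|\|\pa_1\psi\|.
\end{split}
\end{equation}

A \emph{factor of order $l$} is a derivative of order $l\ge0$ of a component of $X$. We call it \emph{good} if it comes from $f$ or $g_2$, or if it contains the derivative $\pa_1$. Since $\nabla g_2=(\pa_1g_2,-\pa_1g_1)$, a good factor $\phi$ of order $l$ satisfies $\|\nabla\phi\|\le D_l$. By \eqref{aniso}, for such $\phi$ and any factor $\psi$ of order $l'$,
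\begin{equation}\label{good}
\|\phi\psi\|\les D_lE_{l'}+E_lD_{l'}.
\end{equation}

\begin{lemma}\label{LEM:bil}
For every integer $m\ge0$, $\|F\|_{H^{m-1}}\les E_0D_m+E_mD_0$.
\end{lemma}

\begin{proof}
Up to the projector $\PP$, the nonlinearity consists of terms $p_1\pa_1q+p_2\pa_2q$ with $p,q\in\{u,b\}$. Let $m\ge1$. After $m-1$ differentiations, each product contains a good factor and has total order $m$. So the claim follows from \eqref{good} and \eqref{interp}.

For $m=0$, write the terms as $\pa_i(p_iq_j)$. By \eqref{good}, $\|p_iq_j\|\les E_0D_0$ unless both factors are $g_1$. It remains to bound $\pa_1(g_1^2)$ in $H^{-1}$. We may assume $D_0>0$, and we set $L=D_0/E_0$. The frequencies $0<|k|\le L$ contribute at most $CL\|g_1^2\|_{L^1}\les E_0D_0$. If $\phi$ has frequencies in $\{|k|>L\}$, then \eqref{aniso} gives
\[
|\jb{\pa_1(g_1^2),\phi}|\le2D_0\|\phi g_1\|\les D_0\big(E_0+L^{-1}D_0\big)\|\nabla\phi\|=2E_0D_0\|\nabla\phi\|.\qedhere
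\]
\end{proof}

Set $a_0=0$, and for $m\ge1$ set
\[
a_m=\begin{cases}D_{m-1}^2&\text{if }m=1\text{ or }\mu=0,\\ E_1^2+D_1&\text{otherwise.}\end{cases}
\]
Note that $D_0^2\le a_m$ for $m\ge1$.

\begin{lemma}\label{LEM:com}
For every integer $m\ge0$ and every $\eta>0$,
\[
|\jb{F,X}_{H^m}|\le\eta D_m^2+C_\eta(1+E_0^2)\,a_mE_m^2.
\]
\end{lemma}

\begin{proof}
The left-hand side vanishes for $m=0$. For $m\ge1$ the top order terms cancel, and what remains is a linear combination of the integrals
\[
\int\pa^{\alpha'}p_i\;\pa_i\pa^{\alpha-\alpha'}q_j\;\pa^\alpha r_j,
\qquad|\alpha|=m,\quad0\ne\alpha'\le\alpha,
\]
where $(p,q,r)$ is $(u,u,u)$, $(b,b,u)$, $(u,b,b)$ or $(b,u,b)$. If $i=1$, the second factor contains $\pa_1$. If $i=2$, the first one does, possibly after using $\pa_2p_2=-\pa_1p_1$. Up to sign, each integral thus has the form $\int\phi\psi\chi$, where $\phi=\pa_1\widetilde\phi$ and the factors $\phi,\psi,\chi$ have orders $l$, $m+1-l$, $m$, for some $1\le l\le m$.

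\smallskip\noindent
$\bullet$ \textbf{Case 1:} $m=1$. The $(u,u,u)$ terms sum to zero, because the square of a trace-free $2\times2$ matrix is a multiple of the identity. Every other term has a factor coming from $f$. If this factor is $\psi$ or $\chi$, then \eqref{good} gives the bound $\|\phi\|\|\psi\chi\|\les D_0E_1D_1$. If it is $\phi$, we write
\begin{equation}\label{ibp}
\int\phi\psi\chi=-\int\widetilde\phi\,(\chi\,\pa_1\psi+\psi\,\pa_1\chi).
\end{equation}
The first line of \eqref{aniso} bounds this by $C\big((E_0D_0E_1D_1)^{1/2}+D_0E_1\big)D_1$.

\smallskip\noindent
$\bullet$ \textbf{Case 2:} $m\ge2$ and $\nu=0$. By \eqref{good} and \eqref{interp} with $r=1$,
\begin{equation}\label{pp}
\|\phi\psi\|\les E_1D_m+E_mD_1.
\end{equation}
Hence the integral is $O(E_1D_mE_m+D_1E_m^2)$.

\smallskip\noindent
$\bullet$ \textbf{Case 3:} $m\ge2$ and $\mu=0$. Every term has a factor coming from $f=u$. We claim that the integral is $O(D_{m-1}D_mE_m)$. If this factor is $\chi$, use $\|\chi\|\le D_{m-1}$ and \eqref{pp}. If it is $\psi$, use
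\[
\|\phi\|_{L^4}\|\psi\|_{L^4}\les D_lD_{m+1-l}\le D_{m-1}D_m.
\]
If it is $\phi$, use \eqref{ibp}. For $l\le m-1$ we then have $\|\widetilde\phi\|_{L^\infty}\les D_{m-1}$. For $l=m$ we have $\|\widetilde\phi\|_{L^4}\les D_{m-1}$, $\|\pa_1\psi\|_{L^4}\les D_2$ and $\|\psi\|_{L^4}\les E_2$.

\smallskip
In each case, Young's inequality finishes the proof.
\end{proof}

\subsection{A priori bounds}

\begin{proposition}\label{PROP:ap}
For every integer $m\ge0$ and $0\le t\le T$,
\begin{equation}\label{ap}
E_m(t)^2+\int_0^tD_m^2\le\Lambda_m\exp\Big(C\int_0^ta_m\Big).
\end{equation}
In case \textup{(a)}, $\Lambda_m=CE_m(0)^2$. In case \textup{(b)}, $\Lambda_m$ is a random variable that does not depend on $T$ and satisfies $\E\Lambda_m^{1/2}\le CE_m(0)$. In that case, with $(\mathcal F_r)$ the Brownian filtration, we also have
\begin{equation}\label{cond}
\E\Big[\int_r^\infty D_0^2\,\Big|\,\mathcal F_r\Big]\le CE_0(r)^2,\qquad r\ge0.
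\end{equation}
The constant $C$ depends on $X_0$ only through an upper bound for $\|X_0\|$. It depends on $T$ only in case \textup{(a)}, and only through the constant $c$ of Definition \ref{DEF:osc}.
\end{proposition}

\begin{proof}
\textbf{Case (a).} By \eqref{obs2} and Lemma \ref{LEM:bil},
\[
\int_0^tD_m^2\les E_m(0)^2+\eps^{-2}\int_0^t\|f\|_{H^{m+1}}^2+\eps^2\int_0^t\big(E_0^2D_m^2+a_mE_m^2\big).
\]
Since $E_0\le\|X_0\|$, we can fix $\eps$ so that the term containing $E_0^2D_m^2$ is absorbed. Combining the result with \eqref{energy}, we get
\[
E_m(t)^2+\int_0^tD_m^2\le CE_m(0)^2+C\int_0^t\big(|\jb{F,X}_{H^m}|+a_mE_m^2\big).
\]
Now apply Lemma \ref{LEM:com} with small $\eta$, and then Gronwall's lemma.

\smallskip\noindent
\textbf{Case (b).} Let $F_f,F_g$ be the components of $F$ corresponding to $f,g$. The process $X^K$ is bounded and adapted, and it solves the finite-dimensional system
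\[
df=(\nu_*\Delta f+P_KF_f)\,dt+\pa_1g\circ d\beta,\qquad
dg=P_KF_g\,dt+\pa_1f\circ d\beta.
\]
For $0<\eps\le\frac12$, the modified energy
\[
\mathcal E=E_m^2+\eps\big(\|g\|_{H^m}^2-\|f\|_{H^m}^2\big)
\]
is comparable to $E_m^2$. By It\^o's formula, $d\mathcal E=\mathcal R\,dt+4\eps\kappa\jb{\pa_1f,g}_{H^m}dB$, where
\begin{align*}
\mathcal R={}&-2\nu_*(1-\eps)\|f\|_{H^{m+1}}^2+2\eps\kappa^2\big(\|\pa_1f\|_{H^m}^2-\|\pa_1g\|_{H^m}^2\big)-4\eps\beta_0\jb{f,\pa_1g}_{H^m}\\
&+2(1+\eps)\jb{F,X}_{H^m}-4\eps\jb{F_f,f}_{H^m}.
\end{align*}
For small $\eps$, Young's inequality gives
\[
\mathcal R\le-\nu_*\|f\|_{H^{m+1}}^2-\eps\kappa^2\|\pa_1g\|_{H^m}^2+3|\jb{F,X}_{H^m}|+C\eps^2\|F\|_{H^{m-1}}^2.
\]
Apply Lemmas \ref{LEM:bil} and \ref{LEM:com}, choosing first $\eps$ and then $\eta$ small. We obtain $\mathcal R\le-c_1D_m^2+Ca_m\mathcal E$ with $c_1>0$. Hence, with $A(t)=C\int_0^ta_m$, the process
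\[
\mathcal S(t)=e^{-A(t)}\mathcal E(t)+c_1\int_0^te^{-A}D_m^2
\]
is a nonnegative supermartingale. For $m=0$ this gives \eqref{cond}. By the maximal inequality, $\sup_t\mathcal S$ exceeds $L$ with probability at most $\mathcal S(0)/L$. Therefore $\E(\sup_t\mathcal S)^{1/2}\le2\mathcal S(0)^{1/2}$, and \eqref{ap} holds with $\Lambda_m=C\sup_t\mathcal S$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:2}}

In case (a), the numbers $\Lambda_0,\dots,\Lambda_m$ are bounded in $K$. In case (b), Fatou's lemma shows that almost surely they are bounded along a subsequence, which may depend on the sample.

Along this subsequence, apply \eqref{ap} successively at the orders $l=0,1,\dots,m$. At each step, $\int_0^Ta_l$ is controlled by the preceding steps. This gives \eqref{liminf} for every $T$, so (i) follows from Lemma \ref{LEM:loc}. In case (b) the solution is adapted, because the whole sequence $X^K$ converges to it.

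We turn to (ii). The constants are now independent of $T$, and $a_l=D_{l-1}^2$ for $1\le l\le m_*$. The same induction thus bounds $E_{m_*}$ uniformly in time. From now on, $E_l$ and $D_l$ refer to the limit $X$. Then $E_{m_*}$ is bounded, $E_0$ is nonincreasing, and $\int_0^\infty D_0^2<\infty$.

If $n$ has irrational slope, then $\delta_L:=\min_{0<|k|\le L}|n\cdot k|>0$ for each $L\ge1$, and
\[
E_0^2\le\delta_L^{-2}D_0^2+L^{-2}E_1^2.
\]
Since $\liminf_{t\to\infty}D_0=0$ and $L$ is arbitrary, $E_0(t)\to0$.

Finally, assume \eqref{dioph} and set $e_j=E_0(2^j)^2$. We claim that
\begin{equation}\label{tail}
\int_{2^j}^\infty D_0^2\le j^2e_j\qquad\text{for all large }j.
\end{equation}
In case (a), apply \eqref{ap} with $m=0$ and initial time $2^j$, and let $K\to\infty$. In case (b), \eqref{cond} passes to the limit by Fatou's lemma. The inequality in \eqref{tail} then fails with probability $O(j^{-2})$, and the Borel--Cantelli lemma proves the claim.

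By \eqref{dioph}, $\|X\|_{H^{-\sigma}}\les D_0$. With $s=\sigma/m_*$, interpolation gives
\[
E_0^{1+s}\le\|X\|_{H^{-\sigma}}E_{m_*}^{s}\le CD_0,
\]
where $C$ may be random. Square this, integrate over $[2^j,2^{j+1}]$, and use \eqref{tail} to get $2^je_{j+1}^{1+s}\le Cj^2e_j$. For $0<a<\frac1{2s}$, the numbers $y_j=2^{2aj}e_j$ therefore satisfy
\[
y_{j+1}^{1+s}\le Cj^22^{-(1-2as)j}y_j\le y_j
\]
for large $j$. Hence $y_j$ is bounded. As $E_0$ is nonincreasing, $E_0(t)=O(t^{-a})$. \qed

\begin{thebibliography}{99}

\bibitem{Ag} A.~Agresti, \emph{On the absence of blow-up in the 3D Navier--Stokes equations with transport noise}, arXiv:2607.15140.

\bibitem{ABC} L.~Alp\"oge, T.~Buckmaster, M.~P.~Coiculescu, \emph{Finite-time singularity formation for the three-dimensional Euler equations}, arXiv:2611.26772.

\bibitem{AGT} T.~Arthur, D.~Greco, K.~Tsugawa, \emph{Diophantine conditions in well-posedness theory for a coupled modulated Korteweg-de Vries system}, arXiv:2607.12553.

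\bibitem{BMX} M.~Bagnara, M.~Maurelli, F.~Xu, \emph{No blow-up by nonlinear It\^o noise for the Euler equations}, Electron. J. Probab. 30 (2025), no.~81.

\bibitem{BSS} C.~Bardos, C.~Sulem, P.-L.~Sulem, \emph{Longtime dynamics of a conductive fluid in the presence of a strong magnetic field}, Trans. Amer. Math. Soc. 305 (1988).

\bibitem{BBV} R.~Beekie, T.~Buckmaster, V.~Vicol, \emph{Weak solutions of ideal MHD which do not conserve magnetic helicity}, Ann. PDE 6 (2020).

\bibitem{CW} C.~Cao, J.~Wu, \emph{Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion}, Adv. Math. 226 (2011).

\bibitem{CWY} C.~Cao, J.~Wu, B.~Yuan, \emph{The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion}, SIAM J. Math. Anal. 46 (2014).

\bibitem{CaG} R.~Catellier, M.~Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016).

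\bibitem{CZZ} W.~Chen, Z.~Zhang, J.~Zhou, \emph{Global well-posedness for the 3-D MHD equations with partial diffusion in the periodic domain}, Sci. China Math. 65 (2022).

\bibitem{ChG} K.~Chouk, M.~Gubinelli, \emph{Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 40 (2015).

\bibitem{CGLLO} K.~Chouk, M.~Gubinelli, G.~Li, J.~Li, T.~Oh, \emph{Nonlinear PDEs with modulated dispersion II: Korteweg-de Vries equation}, arXiv:1406.7675.

\bibitem{EM} D.~G.~Ebin, J.~Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970).

\bibitem{FMRR} C.~L.~Fefferman, D.~S.~McCormick, J.~C.~Robinson, J.~L.~Rodrigo, \emph{Higher order commutator estimates and local existence for the non-resistive MHD equations and related models}, J. Funct. Anal. 267 (2014).

\bibitem{FGP} F.~Flandoli, M.~Gubinelli, E.~Priola, \emph{Well-posedness of the transport equation by stochastic perturbation}, Invent. Math. 180 (2010).

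\bibitem{FL} F.~Flandoli, D.~Luo, \emph{High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations}, Probab. Theory Related Fields 180 (2021).

\bibitem{GG} L.~Galeati, M.~Gubinelli, \emph{Prevalence of $\rho$-irregularity and related properties}, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024).

\bibitem{GM} B.~Gess, M.~Maurelli, \emph{Well-posedness by noise for scalar conservation laws}, Comm. Partial Differential Equations 43 (2018).

\bibitem{Gu} M.~Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. 216 (2004).

\bibitem{HP} M.~Hairer, N.~S.~Pillai, \emph{Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths}, Ann. Probab. 41 (2013).

\bibitem{HM} F.~A.~Harang, A.~Mayorcas, \emph{Pathwise regularisation of singular interacting particle systems and their mean field limits}, Stochastic Process. Appl. 159 (2023).

\bibitem{JR} S.~Jiao, M.~Romito, \emph{Delayed blow-up in 3D fluids via pseudo-transport noise}, arXiv:2605.28194.

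\bibitem{LXZ} F.~Lin, L.~Xu, P.~Zhang, \emph{Global small solutions of 2-D incompressible MHD system}, J. Differential Equations 259 (2015).

\bibitem{Luo} D.~Luo, \emph{Regularization by transport noises for 3D MHD equations}, Sci. China Math. 66 (2023).

\bibitem{LT} D.~Luo, B.~Tang, \emph{Anomalous regularity and scaling limit by rough transport noise for stochastic 2D fluid models on the torus}, arXiv:2611.12003.

\bibitem{MB} A.~J.~Majda, A.~L.~Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge University Press, 2002.

\bibitem{ST} M.~Sermange, R.~Temam, \emph{Some mathematical questions related to the MHD equations}, Comm. Pure Appl. Math. 36 (1983).

\bibitem{Vi} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009).

\end{thebibliography}

\end{document}
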